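\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\def\l{\lambda}
\def\L{\Lambda}
\def\g{\gamma}
\def\ka{\kappa}
\def\p{\partial}
\def\E{\mathrm{e}}
\def\iu{\mathrm{i}}
\def\di{\,\mathrm{d}}
\def\Odr{\mathcal{O}}
\def\wt{\widetilde}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\numberwithin{equation}{section}

\begin{document}
\allowdisplaybreaks

\begin{center}
\textbf{\Large Tunneling resonances in window-coupled waveguides:\\ uniform asymptotics up to the threshold}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\textbf{Abstract:} We study a quantum particle in a Dirichlet strip whose axis carries two Dirichlet barriers separated by a window. Borisov, Exner and Golovina proved that, for a fixed window, each bound state of the system with semi-infinite barriers becomes a resonance when the barriers are long but finite. We describe all the resonances with real part below the threshold of the barrier channels, as soon as the barriers are longer than an absolute constant. Their shifts and widths are found with relative errors which are uniform in the window size, in the eigenvalue and in the ratio of the barrier lengths. This includes critical windows and the transition from exponentially small to inverse cubic widths. For a fixed window we compute the previously implicit constant in the leading term and find the exact order of the remainder. For barriers of any length we prove a sharp lower bound on the widths.
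\end{quote}

\section{Introduction}

Two adjacent quantum waveguides coupled through a window in their common wall have bound states, although almost no classical trajectory is trapped \cite{ESTV}. The number of these states grows with the window, a new one emerging from the continuum at each of a sequence of critical window sizes \cite{BEGa}. If the wall is cut down to two finite barriers, the continuum threshold drops and the particle can escape. Borisov, Exner and Golovina \cite{BEG} showed that each eigenvalue then turns into a resonance, and they derived the leading term of its asymptotics for long barriers.

In that result the window is fixed first, and the required barrier length depends on it. The formula loses its meaning when an eigenvalue approaches the threshold, which happens for narrow and for nearly critical windows. It is not uniform for wide windows either, where the eigenvalues become dense. It also leaves open whether there are other resonances, and it contains a constant defined only through an auxiliary boundary-value problem.

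Our aim is to remove these limitations. We show that once the barriers exceed a length independent of the window, the resonances in the whole half-plane to the left of the threshold correspond one-to-one to the eigenvalues, except that the highest one may have crossed the threshold. A single pair of formulae gives their positions and widths in all regimes. For a fixed window we evaluate the constant of \cite{BEG}, which corrects a statement made there about its sign, and we determine the exact order of the error. Finally, with no assumption on the lengths, we bound the widths from below and identify the resonances with the poles of the transmission amplitude, a question left aside in \cite{BEG}. As in that paper, the two guides have equal widths. The results are stated in the next section and proved in the three that follow.

Let us comment on related work and on the tools. Borisov and Golovina \cite{BG} treated resonances generated by distant perturbations of general elliptic operators in cylinders. They work near a fixed eigenvalue lying outside the essential spectra of the inner operators, so the regimes above are not covered. Discrete eigenvalues produced by two distant critical windows were analyzed in \cite{BE}. Other geometries of waveguide resonators are studied in \cite{DG,KK}, and dense families of resonances of long one-dimensional structures in \cite{Kl,BZ}. We use exponentially weighted spaces in the manner of \cite{NP} and the Dirichlet-to-Neumann map, which was applied to window problems in \cite{HW}. The uniformity comes from the observation that this map is coercive for a suitable weight, wherever the barriers are placed. The end of a barrier is handled by the classical Wiener--Hopf solution for a bifurcated guide \cite{N,ML}, which we rederive in the form we need.

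\section{Problem setting and the main results}

Let $\Pi:=\{x=(x_1,x_2):0<x_2<\pi\}$ and $\Pi(t,t'):=\Pi\cap\{t<x_1<t'\}$. Given a finite union $\mathcal D\subset\mathbb R$ of closed intervals, we consider generalized solutions, belonging to $W_2^1$ on bounded parts of $\Pi$, of the problem
\begin{equation}\label{bvp}
\begin{gathered}
(-\Delta-\l)u=0\ \text{ in }\Pi,\qquad u=0\ \text{ on }(\mathbb R\times\{\pi\})\cup(\mathcal D\times\{0\}),\\
\frac{\p u}{\p x_2}=0\ \text{ on the rest of }\p\Pi .
\end{gathered}
\end{equation}
The \emph{full problem} has $\mathcal D=[-\ell_-,-a]\cup[a,\ell_+]$ with $0<a<\ell_\pm$. The barrier lengths are $b_\pm:=\ell_\pm-a$, and we put $b:=\min b_\pm$, $B:=\max b_\pm$. We write
\[
k=\sqrt{\l-\tfrac14},\quad \ka=\sqrt{1-\l},\quad \mu=\sqrt{\tfrac94-\l},\quad \nu=\sqrt{4-\l},
\]
all roots having nonnegative real parts. A number $\l\notin(-\infty,\frac14]$ with $\RE\l<\frac94$ is a \emph{resonance} if the full problem has a nontrivial solution such that
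\begin{equation}\label{out}
u(x)=c_\pm\E^{\iu k(\pm x_1-\ell_\pm)}\sqrt{\tfrac2\pi}\cos\frac{x_2}2+\Odr\big(\E^{-\RE\mu\,|x_1|}\big),\qquad x_1\to\pm\infty .
\end{equation}
We call it \emph{simple} if it is a simple zero of the Jost function $W$ introduced in Section~3, or equivalently a simple pole of the transmission amplitude.

The \emph{window problem} has $\mathcal D=\{|x_1|\geqslant a\}$. The corresponding Laplacian has $n=n(a)\geqslant1$ eigenvalues $\frac14<\l_1<\dots<\l_n<1$ below its essential spectrum $[1,\infty)$. They are simple, and the real normalized eigenfunctions $\psi_j$ are even or odd in $x_1$ \cite{ESTV,BEGa}. The window is \emph{critical} if there is a nontrivial bounded solution at $\l=1$. In that case we also admit the index $j=n+1$, with $\l_{n+1}:=1$ and with $\psi_{n+1}$ a real solution of this kind. A subscript $j$ on a function of $\l$ such as $k$, $\ka$, $\nu$ denotes its value at $\l_j$. We have
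\[
\psi_j(x)=\Psi_j\E^{-\ka_jx_1}\sin x_2+\Odr(\E^{-\nu_jx_1}),\qquad x_1\to+\infty .
\]
Lemma~\ref{slow} below shows that $\Psi_j\ne0$, and that $\psi_{n+1}$ is unique up to a factor, hence even or odd. The theorem of \cite{BEG} states that for fixed $a$ and large $\ell_\pm$ there is a unique resonance near each $\l_j$, $j\leqslant n$, and that
\begin{equation}\label{old}
\L_j=\l_j-\pi k_j^-\ka_j\Psi_j^2\sum_\pm\E^{-2\ka_j\ell_\pm}+\Odr\Big(\sum_\pm\ell_\pm^2\E^{-3\ka_j\ell_\pm}\Big),
\end{equation}
where $k_j^-$ is the reflection coefficient of the end of a semi-infinite barrier.

To state our result, let $\psi_j^\circ$ be $\psi_j$ with its $\sin x_2$ component removed in $|x_1|>a$, and put
\begin{equation}\label{mdelta}
m_j:=\frac{2\E^{2\ka_ja}}{\pi\Psi_j^2}\|\psi_j^\circ\|^2_{L_2(\Pi)},\qquad
\delta(\l):=\frac12\sum_{r=1}^\infty\int\limits_{(r+1/2)^2}^{(r+1)^2}\frac{\di t}{(t-1)\sqrt{t-\l}} .
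\end{equation}
For $j\leqslant n$ the normalization gives $m_j+\ka_j^{-1}=2\E^{2\ka_ja}/(\pi\Psi_j^2)$, so no data beyond those in (\ref{old}) are involved. With the effective lengths $L_\pm:=b_\pm+\delta_j$ we define
\begin{gather*}
F_j(\l):=m_j(\l-\l_j)+2\ka_j-\ka\coth\ka L_+-\ka\coth\ka L_-,\\
\Gamma_j(\l):=\frac{P_++P_-}{m_j+I_++I_-},\quad
P_\pm:=\Big|\frac{\ka}{\sinh\ka L_\pm}\Big|^2,\quad
I_\pm:=\int_0^{L_\pm}\Big|\frac{\sinh\ka t}{\sinh\ka L_\pm}\Big|^2\di t .
\end{gather*}
To the left of its first pole, the function $F_j$ increases from $-\infty$ to $+\infty$. Its zero there is denoted by $E_j$, and $E_j>\l_j$.

\begin{theorem}\label{th1}
Let $0\leqslant K<\pi^2$ and $\hat\l:=1+KB^{-2}$. There are positive constants $b_0,c_0,C_0$, depending on $K$ only, such that the following holds for all $a>0$ and all $b_\pm\geqslant b_0$.

{\rm(i)} The sets $\Omega_j:=\{\l:|\l-\l_j|\leqslant c_0/(1+m_j),\ \RE\l\leqslant\hat\l\}$ are disjoint. Each contains at most one resonance $\L_j$, and it is simple. It exists if $j<n$ or if $F_j(\hat\l)\geqslant C_0b^{-2}$, and it does not exist if $F_j(\hat\l)\leqslant-C_0b^{-2}$.

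{\rm(ii)} Every resonance in the half-plane $\RE\l\leqslant1$ is one of $\L_1,\dots,\L_n$. This half-plane contains $n-1$ or $n$ resonances.

{\rm(iii)} Whenever $\L_j$ exists,
\begin{align}
\L_j-\l_j&=\frac{k_j-\iu\ka_j}{k_j+\iu\ka_j}\,(E_j-\l_j)\big(1+\Odr(b^{-1}\ln b)\big),\label{pos}\\
\IM\L_j&=-\tfrac43k_j\Gamma_j(\L_j)\big(1+\Odr(b^{-1})\big),\label{wid}
\end{align}
where the constants in the error terms depend on $K$ only.
\end{theorem}

Taking $K=0$, we see that the highest resonance crosses the threshold when $m_n\ka_n^2+2\ka_n=b_+^{-1}+b_-^{-1}+\Odr(b^{-2})$. To illustrate the transition, let $b_+=b_-\to\infty$ while $a$ varies in a bounded set so that $\ka_jb\to\tau\in[0,\infty)$. Then $m_j$ stays bounded by (\ref{Mj}) below, and the theorem with $K=9$ gives
\[
b^2(1-\L_j)\to z,\qquad b^3\IM\L_j\to-\frac2{\sqrt3}\Big(\int_0^1\frac{\sinh^2(t\sqrt z)}z\di t\Big)^{-1},
\]
where $z>-\pi^2$ solves $\sqrt z\coth\sqrt z=\tau$. In particular, a critical window produces a resonance with $\L_{n+1}-1\sim\pi^2/(4b^2)$ and $\IM\L_{n+1}\sim-\pi^2/(\sqrt3\,b^3)$.

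The second result gives a uniform range of validity for the leading term of (\ref{old}), together with the true remainder. For $j\leqslant n$ put
\[
\Delta_\pm:=\pi\ka_j\Psi_j^2\,\frac{k_j-\iu\ka_j}{k_j+\iu\ka_j}\,\E^{-2\ka_j(\ell_\pm+\delta_j)} .
\]

\begin{theorem}\label{th2}
If $\ka_jb$ exceeds an absolute constant, then $\L_j$ exists and, uniformly in all parameters,
\begin{equation}\label{unif}
\L_j-\l_j=(\Delta_++\Delta_-)\big(1+\Odr(\ka_jb\,\E^{-2\ka_jb}+\E^{-b})\big).
\end{equation}
For fixed $a$ and $j\leqslant n$ there is a constant $d_j\ne0$ such that, as $b\to\infty$,
\begin{equation}\label{sharp}
\begin{aligned}
\L_j=\l_j&+(\Delta_++\Delta_-)\Big(1+\frac{\ell_+\Delta_++\ell_-\Delta_-}{\ka_j}\Big)+d_j\sum_\pm\E^{-(\ka_j+\nu_j)\ell_\pm}\\
&+\Odr(\E^{-4\ka_jb})+o(\E^{-(\ka_j+\nu_j)b}).
\end{aligned}
\end{equation}
\end{theorem}

The error in (\ref{old}) is therefore of exact order $b\,\E^{-4\ka_jb}$ if $\l_j\geqslant\frac58$, and of exact order $\E^{-(\ka_j+\nu_j)b}$ if $\l_j<\frac58$. Moreover,
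\[
k_j^-=\tfrac43(\ka_j+\iu k_j)^2\E^{-2\ka_j\delta_j},\qquad \RE k_j^-=\tfrac83\big(\tfrac58-\l_j\big)\E^{-2\ka_j\delta_j}.
\]
Hence the inequality $\RE k_j^-\geqslant0$, stated in Theorem~2.1 of the arXiv version of \cite{BEG}, holds only for $\l_j\leqslant\frac58$.

The third result needs no assumption on the lengths. Put $\varrho(t):=|\ka|+(1+t)^{-1}$.

\begin{theorem}\label{th3}
Let $a,b_+,b_->0$ be arbitrary. In the set $|\l|\leqslant\frac65$, $\l\notin(-\infty,\frac14]$, the transmission amplitude has no zeros and its poles are exactly the resonances. Each resonance $\l$ in this set has $\IM\l<0$, and its solution is unique up to a factor. If in addition $\RE\l\leqslant1$, then
\begin{equation}\label{low}
-\IM\l\geqslant c\,|k|^2\RE k\;\frac{\varrho(b)^2\,\E^{-2b\RE\ka}}{a+\varrho(B)^{-1}}
\end{equation}
with an absolute constant $c>0$. For $b\geqslant b_0$ every such resonance also satisfies the opposite inequality, with another absolute constant.
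\end{theorem}

Neither of the two restrictions in Theorem~\ref{th1}(ii) can be dropped.

\begin{proposition}\label{pr}
Fix $a>0$. As $B\to0$, the disc $|\l|\leqslant\frac65$ becomes free of resonances outside any given neighborhood of $\frac14$. As $b_+=b_-\to\infty$, every point of $[1,\frac65]$ is a limit of resonances.
\end{proposition}

\section{Reduction to a scalar equation}

In this section we replace the problem by an equation involving $2\times2$ transfer matrices. Unless stated otherwise, $|\l|\leqslant\frac65$, and the positive constants $c,C$, as well as those implied by $\lesssim$, $\asymp$, $\Odr$, depend at most on $K$. Put $\g:=(\frac{13}8-\frac12\RE\l)^{1/2}$. The identity $2(\RE\sqrt z)^2=|z|+\RE z$ and the triangle inequality give
\begin{gather}
|\IM k|\leqslant\RE\ka\leqslant\g-c,\qquad \g+c\leqslant\RE\mu\leqslant\RE\nu,\label{gap}\\
\tfrac{41}{40}\leqslant\big(\RE\sqrt{s^2+\l}\big)^2\leqslant\tfrac{89}{40}\qquad\text{for }\RE s=\pm\g.\label{line}
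\end{gather}
The symbol of the Dirichlet-to-Neumann map is
\[
h(s):=\omega\cot\pi\omega,\qquad\omega=\sqrt{s^2+\l}.
\]
Let $\mathcal V\subset W_2^1(\Pi)$ be the subspace defined by the Dirichlet conditions in (\ref{bvp}).

\begin{lemma}\label{weight}
The operators $\E^{\pm\g x_1}(-\Delta-\l)\E^{\mp\g x_1}:\mathcal V\to\mathcal V^*$, understood in the form sense, are invertible. The inverses are bounded uniformly in $\l$ and $\mathcal D$.
\end{lemma}

\begin{proof}
After Fourier transformation in $x_1$ the form reads
\[
\mathfrak a(v,\phi)=\iint\big(\p_2\widehat v\,\overline{\p_2\widehat\phi}-\omega^2\widehat v\,\overline{\widehat\phi}\,\big)\di x_2\di\xi,\qquad s=\iu\xi\mp\g .
\]
Write $\omega=\omega_1+\iu\omega_2$. By (\ref{line}), $\omega_1$ stays in a compact subset of $(1,\frac32)$. Hence $|r^2-\omega^2|\asymp r^2+\xi^2$ for integers $r\geqslant1$, and
\begin{equation}\label{coer}
\RE h(s)=\frac{\omega_1\sin2\pi\omega_1+\omega_2\sinh2\pi\omega_2}{\cosh2\pi\omega_2-\cos2\pi\omega_1}\asymp|h(s)|\asymp1+|\xi| .
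\end{equation}
Decompose $v=v_0+\mathcal Ef$, where $f$ is the trace of $v$ at $x_2=0$ and $\widehat{\mathcal Ef}=\widehat f\sin\omega(\pi-x_2)/\sin\omega\pi$. The map $\mathcal E:W_2^{1/2}(\mathbb R)\to W_2^1(\Pi)$ is bounded, $v_0$ vanishes on $\p\Pi$, and $\mathfrak a(\mathcal Ef,\phi)=\int h\widehat f\,\overline{\widehat\phi(\xi,0)}\di\xi$.

The equation is thus triangular. Test functions vanishing on $\p\Pi$ determine $v_0$, whose sine coefficients are obtained by division by $r^2-\omega^2$. What remains is an equation for $f$ in the space $\{f\in W_2^{1/2}(\mathbb R):f=0\text{ on }\mathcal D\}$. By (\ref{coer}) and the Lax--Milgram lemma it is uniquely solvable, with a bound independent of $\mathcal D$.
\end{proof}

A \emph{piece} is a maximal interval of the $x_1$ axis on which the boundary condition does not change. The transverse basis $\phi_r$, $r\geqslant1$, is $\sqrt{2/\pi}\sin rx_2$ on a Dirichlet piece and $\sqrt{2/\pi}\cos(r-\frac12)x_2$ on a Neumann piece. Accordingly, let $\mu_r$ be $\sqrt{r^2-\l}$ or $\sqrt{(r-1/2)^2-\l}$. On an interval $(t_0,t_1)$ inside a piece, a solution has the form
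\[
u=w(x_1)\phi_1+\sum_{r\geqslant2}\big(\alpha_r\E^{-\mu_r(x_1-t_0)}+\beta_r\E^{-\mu_r(t_1-x_1)}\big)\phi_r,
\]
where $w''=\ka^2w$ or $w''=-k^2w$, respectively. We call $w$ the \emph{first mode} and $(w(t),w'(t))$ the \emph{data} of $u$ at $t$. Put $N_t(u):=\|u\|_{W_2^1(\Pi(t-1,t+1))}$. If $u_r$ is the coefficient of $\phi_r$, its two exponential terms equal $\frac12(u_r\mp u_r'/\mu_r)$. Integrating their squared moduli over unit intervals, we get for $t_1-t_0\geqslant1$
\begin{equation}\label{ab}
\sum r|\alpha_r|^2\lesssim N_{t_0}(u)^2,\qquad\sum r|\beta_r|^2\lesssim N_{t_1}(u)^2 .
\end{equation}
The Wronskian $[u,v]:=\int_0^\pi(u\,\p_1v-v\,\p_1u)\di x_2$ of two solutions is constant on any interval where they obey the same boundary conditions. On $(t_0,t_1)$ it equals
\begin{equation}\label{wr}
[u,v]=w_uw_v'-w_u'w_v+2\sum_{r\geqslant2}\mu_r\E^{-\mu_r(t_1-t_0)}\big(\alpha_r(u)\beta_r(v)-\beta_r(u)\alpha_r(v)\big).
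\end{equation}
A solution of (\ref{bvp}) is \emph{slow} if its modes with $r\geqslant2$ decay at both infinities. By (\ref{gap}) this is equivalent to $\E^{-\g|x_1|}u\in W_2^1(\Pi)$.

\begin{lemma}\label{slow}
{\rm(i)} For any data at a point of an unbounded piece there is exactly one slow solution. It is holomorphic in $\l$, and it is real if $\l$ and the data are real.

{\rm(ii)} Slow solutions satisfy $N_t(u)\lesssim\E^{\g|t-t'|}N_{t'}(u)$ for all $t,t'$.

{\rm(iii)} There is an absolute constant $R$ such that slow solutions satisfy $N_t(u)\asymp|w(t)|+|w'(t)|$ on the closure of every piece of length at least $R$.
\end{lemma}

\begin{proof}
(i) Consider the rightmost piece, and let $w$ be the first mode with the given data. Take a smooth $\chi(x_1)$ supported in this piece and equal to one near $+\infty$. Lemma~\ref{weight} gives a solution $u=\chi w\phi_1+v$ with $\E^{\g x_1}v\in\mathcal V$. By (\ref{gap}) it is slow and its first mode is $w$. A slow solution with $w=0$ satisfies $\E^{\g x_1}u\in\mathcal V$, hence it vanishes. Uniqueness implies the claim about real solutions. Holomorphy follows by keeping $\g$ fixed while $\l$ varies slightly.

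(ii) Let $\chi$ pass from $0$ to $1$ within $(t'-1,t'+1)$. Then $\E^{-\g x_1}\chi u\in\mathcal V$, and $(-\Delta-\l)\chi u$ is supported over that interval and has $L_2$ norm $\Odr(N_{t'}(u))$. Apply Lemma~\ref{weight} to $\chi u$, and with the opposite weight to $(1-\chi)u$.

(iii) Suppose that the distances $d_i$ from $t$ to the finite ends of the piece are at least $R/2$. By (\ref{ab}), (ii) and (\ref{gap}), the modes with $r\geqslant2$ contribute to $N_t(u)$ at most $C\sum_i\E^{-(\RE\mu-\g)d_i}N_t(u)$. This is less than $\frac12N_t(u)$ for large $R$, which proves the claim for such $t$. Any other point of the piece lies within $R/2$ of such a point, and we use (ii) and the equation for $w$.
\end{proof}

The slow solutions thus form a two-dimensional space, on which the Wronskian is nondegenerate. Let $u_\pm$ be the slow solutions of the full problem with first mode $\E^{\iu k(\pm x_1-\ell_\pm)}$ for $\pm x_1>\ell_\pm$, and let $W:=[u_-,u_+]$. A solution obeying (\ref{out}) equals $c_+u_+=c_-u_-$. Hence it is unique up to a factor, $c_\pm\ne0$, and the resonances are the zeros of $W$. Evaluating $W$ for $x_1<-\ell_-$ shows that the transmission amplitude is $2\iu k\E^{-\iu k(\ell_++\ell_-)}/W$. If $u^\bullet$ denotes $u$ with its first mode removed on the two unbounded pieces, Green's formula gives
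\begin{equation}\label{flux}
-\IM\l\;\|u^\bullet\|_{L_2(\Pi)}^2=\RE k\,\big(|c_+|^2+|c_-|^2\big)>0 .
\end{equation}
This proves the qualitative assertions of Theorem~\ref{th3}.

Next we solve the \emph{junction problem}, in which $\mathcal D=(-\infty,0]$. Here we allow any $\l$ with $\RE\l<\frac94$. The product formulae for sine and cosine give
\[
h(s)=q\,\frac{s^2+k^2}{s^2-\ka^2}\,Q(s)Q(-s),\qquad Q(s):=\prod_{r=1}^\infty\frac{1+s/\sqrt{(r+1/2)^2-\l}}{1+s/\sqrt{(r+1)^2-\l}},
\]
where $q=q(\l)$ is holomorphic and has no zeros. The function $Q$ is holomorphic and has no zeros in $\RE s>-\RE\mu$. The roots in the product differ from $r+\frac12$ and $r+1$ by $\Odr(1/r)$. Hence, for fixed $\l$ and large $s$ in this half-plane, $|Q(s)|\asymp|\Gamma(s+2)/\Gamma(s+\frac32)|\asymp|s|^{1/2}$. Taking the logarithmic derivative of $(\sqrt{t-\l}-s)/(\sqrt{t-\l}+s)$ in $t$, we also find
\begin{equation}\label{QQ}
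\frac{Q(s)}{Q(-s)}=\exp\sum_{r=1}^\infty\int\limits_{(r+1/2)^2}^{(r+1)^2}\frac{s\di t}{(t-\l-s^2)\sqrt{t-\l}},\qquad|\RE s|<\RE\mu .
\end{equation}
In particular, $Q(\ka)/Q(-\ka)=\E^{2\ka\delta}$.

\begin{lemma}\label{WH}
Let $u$ be a slow solution of the junction problem, with first modes $w_D$ for $x_1<0$ and $w_N$ for $x_1>0$. There is a polynomial $\mathcal P$ of degree at most one such that
\begin{equation}\label{match}
\begin{aligned}
Q(\pm\iu k)\big(w_N'(0)\pm\iu kw_N(0)\big)&=\mathcal P(\pm\iu k),\\
w_D'(0)\pm\ka w_D(0)&=q\,Q(\mp\ka)\mathcal P(\pm\ka).
\end{aligned}
\end{equation}
If $\mathcal P(\nu)\ne0$, the second mode of $u$ in $x_1<0$ does not vanish.
\end{lemma}

\begin{proof}
Extend $w_N$ to $\mathbb R$ as a solution of its equation, and put $v=\sqrt{\pi/2}\,u-w_N\cos\frac{x_2}2$. Then $\E^{-sx_1}v\in W_2^1(\Pi)$ in the strip $-\RE\mu<\RE s<-\RE\ka$. Let $f$ and $g$ be the traces of $v$ and $\p_2v$ at $x_2=0$. From now on we write $\widehat f(s)=\int f\E^{-sx_1}\di x_1$. In the strip we have $\widehat g=-h\widehat f$.

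Since $f=-w_N$ for $x_1<0$, and $g$ is supported in $(-\infty,0]$, the mode expansions give
\[
\widehat f=\frac{sw_N(0)+w_N'(0)}{s^2+k^2}+f_+(s),\qquad\widehat g=-\frac{sw_D(0)+w_D'(0)}{s^2-\ka^2}+g_-(s).
\]
Here $f_+$ is holomorphic for $\RE s>-\RE\mu$ and $g_-$ for $\RE s<\RE\nu$. Therefore
\[
\mathcal P(s):=(s^2+k^2)Q(s)\widehat f(s)=-\frac{(s^2-\ka^2)\widehat g(s)}{q\,Q(-s)}
\]
is entire. Fix a vertical line in the strip. The first expression is polynomially bounded to the right of it and the second to the left, so $\mathcal P$ is a polynomial. On the line $|s|^{1/2}\widehat f$ is square integrable, whence $\deg\mathcal P\leqslant1$. Setting $s=\pm\iu k$ and $s=\pm\ka$ gives (\ref{match}). If $\mathcal P(\nu)\ne0$, then $\widehat g$ inherits the pole of $Q(-s)$ at $s=\nu$, and only the second mode can produce this pole.
\end{proof}

We return to $|\l|\leqslant\frac65$. Let $U_{\pm k}$ be the slow junction solutions with $w_N=\E^{\pm\iu kx_1}$. For them $\mathcal P(s)=Q(\pm\iu k)(s\pm\iu k)$. Since $k^2+\ka^2=\frac34$, we can write $k=\frac{\sqrt3}2\cos\vartheta$ and $\ka=\frac{\sqrt3}2\sin\vartheta$ with $|\RE\vartheta|\leqslant\frac\pi2$. The complex length
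\[
\sigma:=\delta+\iu\vartheta/\ka
\]
is bounded and holomorphic in $k$, also at $k=0$ and at $\ka=0$. By (\ref{match}) and (\ref{QQ}), the first mode of $U_k$ at $x_1=-t<0$ is
\begin{equation}\label{phi}
\begin{gathered}
q\,Q(\iu k)Q(\ka)\E^{-\ka\delta}\Big(\cosh\ka(t+\delta)-\iu k\frac{\sinh\ka(t+\delta)}\ka\Big)=A\varphi(t),\\
\varphi(t):=\ka^{-1}\sinh\ka(t+\sigma).
\end{gathered}
\end{equation}
The cases $k=0$ and $\ka=0$ follow by continuity. The bracket equals $-\frac{\iu\sqrt3}2\varphi(t)$, so $A$ is holomorphic in $k$ and $|A|\asymp1$. For real $k$, the constancy of $[\overline{U_k},U_k]$ gives $|A|=\frac{\sqrt3}2$.

Let $J(\l)$ map the Neumann-side data at $0$ of a slow junction solution to its Dirichlet-side data. It is bounded, and $\det J=1$ by (\ref{wr}). Let $\wt J(\l)$ be the analogous matrix of the full problem at $\ell_+$; the left end is treated by reflection. Both matrices are holomorphic, and real for real $\l$. Denote by $w_\pm(t)$, $0\leqslant t\leqslant b_\pm$, the first mode of $u_\pm$ at $x_1=\pm(\ell_\pm-t)$, and put
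\[
S(t):=|\cosh\ka t|+|\ka^{-1}\sinh\ka t|\asymp|\varphi(t)|+|\varphi'(t)| .
\]

\begin{lemma}\label{barrier}
For large $b_+$ we have $\wt J=J+\Odr(\E^{-cb_+})$ and
\begin{equation}\label{wphi}
(w_+,w_+')(t)=A(\varphi,\varphi')(t)+\Odr\big(\E^{-cb_+}S(t)\big).
\end{equation}
For all $b_+>0$ and $0\leqslant t\leqslant b_+$ we have $N_{\ell_+-t}(u_+)\asymp S(t)$. The same holds for the left barrier.
\end{lemma}

\begin{proof}
Take a slow solution $u$ of the full problem and a slow junction solution shifted to $\ell_+$, with Neumann-side data $\xi$ and $\xi'$. We compute their Wronskian on both sides of $\ell_+$. By (\ref{wr}), (\ref{ab}) and Lemma~\ref{slow},
\[
\det(\wt J\xi,J\xi')-\det(\xi,\xi')=\Odr\big(\E^{-b_+\RE\nu}N_a(u)|\xi'|\big)=\Odr\big(\E^{-cb_+}|\xi||\xi'|\big).
\]
The left side is $\det((\wt J-J)\xi,J\xi')$, which proves the first claim. Solving $w''=\ka^2w$ yields (\ref{wphi}). The last claim follows from Lemma~\ref{slow}(iii) for large $b_+$, and from Lemma~\ref{slow}(ii) for bounded $b_+$.
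\end{proof}

We turn to the window problem. Data at $\pm a$ will be taken on the Dirichlet side. Let $T(\l)$ map $(w(a),w'(a))$ to $(w(-a),-w'(-a))$ for slow solutions. This matrix represents the reflection $x_1\mapsto-x_1$, so $T^2=I$, and $\det T=-1$ by (\ref{wr}). Hence there is one slow solution of each parity $p=\pm1$. We write $e(\eta):=(1,-\eta)$, and $Z^\circ$ denotes a solution $Z$ with its first mode removed in $|x_1|>a$.

\begin{lemma}\label{window}
There are absolute constants $a_0,c_1>0$ with the following property. Let $|\l_*|\leqslant\frac76$, and let $Z$ be an even or odd slow solution of the window problem at $\l_*$, with data $e(\zeta_*)$ at $a$, where $|\zeta_*-\ka(\l_*)|\leqslant c_1$. Put $M:=1+\|Z^\circ\|^2_{L_2(\Pi)}$. Then $M\asymp1$ if $a<a_0$, and $M\asymp a|k(\l_*)|^{-2}$ if $a\geqslant a_0$. Moreover, $T(\l)=\Odr(1)$ for $|\l-\l_*|\leqslant c_1/M$.
\end{lemma}

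\begin{proof}
For $a<a_0$ everything follows from Lemma~\ref{slow}, so let $a$ be large. We have $N_{\pm a}(Z)\asymp1$. Let $v$ be the first mode of $Z$ in the window; its data at $\pm a$ are bounded. Consider the Wronskian of $Z$ with $U_{\pm k}$ shifted to $-a$, at $\l=\l_*$. By (\ref{match}), for $x_1<-a$ it equals
\[
p\,q\,Q(\ka)Q(\pm\iu k)(-\ka\pm\iu k)+\Odr(c_1).
\]
For small $c_1$ its modulus is $\asymp1$, because $(\ka+\iu k)(\ka-\iu k)=\frac34$. Computing it in the window by (\ref{wr}), we obtain
\[
|v'(-a)\mp\iu kv(-a)|\asymp1\quad\text{for both signs}.
\]
This excludes $k=0$, since $v$ would then be linear with slope $\asymp1$ and bounded at $\pm a$. Thus $v=v_0k^{-1}\cos kx_1$ or $v=v_0k^{-1}\sin kx_1$, with $|v_0\E^{\pm\iu ka}|\asymp1$. Together with $|v(a)v'(a)|\lesssim1$ this gives
\[
|v_0|\asymp1,\qquad a|\IM k|\lesssim1,\qquad|\sin2ka|\lesssim|k| .
\]
For large $a_0$ the last inequality forces $|ka|\geqslant1$. Hence $\int_{-a}^a|v|^2\di x_1\asymp a|k|^{-2}$, while the other modes contribute $\Odr(1)$ to $M$.

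In the disc $|\l-\l_*|\leqslant c_1/M$ the number $ka$ changes by $\Odr(|k(\l_*)|)$. So $\cos2ka$ and $k^{-1}\sin2ka$ remain bounded, and $T$ is bounded by Lemma~\ref{slow}(iii).
\end{proof}

In the situation of the lemma, apply the projection $\frac12(I+pT(\l))$ to $e(\zeta_*)$ and use Cauchy's estimates. We see that for $|\l-\l_*|\leqslant c/M$ there is a slow solution $Z_\l$ of parity $p$ with data $e(\zeta(\l))$, where $\zeta$ is holomorphic and $|\zeta(\l)-\zeta_*|\lesssim M|\l-\l_*|$. Green's formula yields
\begin{equation}\label{herg}
2\IM\zeta=\IM\l\,\|Z_\l^\circ\|^2,\qquad\text{and hence}\quad2\zeta'=\|Z_\l^\circ\|^2\ \text{ for real }\l .
\end{equation}
Suppose now that $\l_*$ is real, put $m:=M-1$, and define
\[
\Theta(\l,y_+,y_-):=p\det\big(T(\l)e(y_+),e(y_-)\big),\qquad X:=M|\l-\l_*|+\sum_\pm|y_\pm-\zeta_*| .
\]
The function $\Theta$ is symmetric in $y_\pm$, and its derivatives in $y_\pm$ equal $-1$ at $X=0$. Since $\Theta(\l,\zeta(\l),\zeta(\l))\equiv0$, its derivative in $\l$ there equals $m$. It is bounded for $X\leqslant c_1$, so for small $X$ Cauchy's estimates give
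\begin{equation}\label{taylor}
\begin{gathered}
\Theta=m(\l-\l_*)+2\zeta_*-y_+-y_-+\Odr(X^2),\\
\p_\l\Theta=m+\Odr(MX),\qquad\p_{y_\pm}\Theta=-1+\Odr(X).
\end{gathered}
\end{equation}

For $b\geqslant R$ define $\wt T$ and $\wt\Theta$ in the same way, using slow solutions $u$ of the full problem. This is possible by Lemma~\ref{slow}. Both are holomorphic, and real for real arguments. Let $u$ and a slow window solution have data $\xi$ and $\xi'$ at $a$. Computing their Wronskian on the two barriers as in Lemma~\ref{barrier}, we get
\begin{equation}\label{TT}
\det(\xi,\xi')+\det(\wt T\xi,T\xi')=\Odr\big(\E^{-cb}(|\xi||\xi'|+|\wt T\xi||T\xi'|)\big).
\end{equation}
The left side is $\det((\wt T-T)\xi,T\xi')$. Thus, for large $b$, we have $\wt T=T+\Odr(\E^{-cb})$ in the disc of Lemma~\ref{window}. Consequently (\ref{taylor}) also holds for $\wt\Theta$, with $\E^{-cb}$ added to $X^2$ and to $X$ in the errors.

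It remains to insert the outgoing conditions. Let $b$ be large, $|\l|\leqslant\frac76$ and $\RE\l\leqslant\hat\l$. Then $\RE(\ka^2b_\pm^2)\geqslant-K>-\pi^2$. Considering bounded and large $|\ka|b_\pm$ separately, we find for every complex $L=b_\pm+\Odr(1)$
\begin{equation}\label{sinh}
\begin{gathered}
|\ka^{-1}\sinh\ka L|\asymp S(b_\pm)\asymp\varrho(b_\pm)^{-1}\E^{b_\pm\RE\ka}\gtrsim b_\pm,\\
|\ka\coth\ka L-\ka|\asymp\varrho(b_\pm)\E^{-2b_\pm\RE\ka}\lesssim b_\pm^{-1}.
\end{gathered}
\end{equation}
Put $\wt\eta_\pm:=w_\pm'(b_\pm)/w_\pm(b_\pm)$ and $\eta_\pm:=\ka\coth\ka(b_\pm+\sigma)$. By (\ref{wphi}), and by differentiation in $L$,
\begin{equation}\label{eta}
\wt\eta_\pm=\eta_\pm+\Odr(\E^{-cb_\pm}),\qquad\eta_\pm=\ka\coth\ka L+\Odr\big(S(b_\pm)^{-2}\big).
\end{equation}
The Wronskian and the determinant of the data at $-a$ are two nondegenerate skew forms on the space of slow solutions. Hence $W$ differs only by a holomorphic factor without zeros from
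\begin{equation}\label{scalar}
\mathcal F(\l):=\wt\Theta\big(\l,\wt\eta_+(\l),\wt\eta_-(\l)\big).
\end{equation}
The scalar equation we were looking for is $\mathcal F(\l)=0$.

\section{Existence and number of the resonances}

Here we prove parts (i) and (ii) of Theorem~\ref{th1}. We shall use the function
\begin{equation}\label{Phi}
\Phi(z):=\sqrt z\coth\sqrt z=1+\sum_{r=1}^\infty\frac{2z}{z+\pi^2r^2}.
\end{equation}
The series and the behavior at infinity show that $\Phi$ maps the closed first quadrant into itself, with $|\Phi(z)|\asymp(1+|z|)^{1/2}$ there. For $\RE z\geqslant-K$ and $\IM z\geqslant0$, all terms of the series for $\Phi'$ have arguments in $(-\pi,0]$, and $\Phi'(z)\sim\frac12z^{-1/2}$ at infinity. By compactness, in this set
\begin{equation}\label{sector}
|\Phi'(z)|\asymp(1+|z|)^{-1/2},\qquad-\pi+c\leqslant\arg\Phi'(z)\leqslant0 .
\end{equation}

Lemma~\ref{window} applies with $\l_*=\l_j$, $\zeta_*=\ka_j$ and $m=m_j$. For $a<a_0$ the minimax principle gives $\l_j\geqslant\l_1(a_0)>\frac14$. So in all cases
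\begin{equation}\label{Mj}
M_j:=1+m_j\asymp(1+a)k_j^{-2}.
\end{equation}
Define
\[
F_j^\infty(\l):=m_j(\l-\l_j)+2(\ka_j-\ka)=(\ka_j-\ka)\big(m_j(\ka+\ka_j)+2\big).
\]
Since $\RE\ka\geqslant0$, we have $|\ka-\ka_j|\leqslant|\l-\l_j|^{1/2}$ and
\begin{equation}\label{X0}
|F_j^\infty(\l)|\asymp X_0:=M_j|\l-\l_j|+|\ka-\ka_j| .
\end{equation}

\begin{lemma}\label{exist}
Part {\rm(i)} of Theorem~\ref{th1} holds if $c_0$ is small enough and $b_0$ is then chosen large enough.
\end{lemma}

\begin{proof}
Every $\l_i$ is a zero of $\Theta(\l,\ka,\ka)$, and this function equals $F_j^\infty+\Odr(X_0^2)$ for small $X_0$. By (\ref{X0}) we get $|\l_i-\l_j|\gtrsim1/M_j$ for $i\ne j$. Hence for small $c_0$ the sets $\Omega_j$ are disjoint. They lie in $\RE\l>\frac14$ by (\ref{Mj}), and for $j<n$ they lie in $\RE\l<1$. For $j<n$ we also get $F_j(\hat\l)\geqslant F_j(1)\geqslant M_j\ka_j^2-2/b\gtrsim1$, so this case is covered by the criterion involving $F_j(\hat\l)$.

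\emph{Uniqueness and simplicity.} By (\ref{flux}) it suffices to consider the convex set $\Omega_j\cap\{\IM\l\leqslant0\}$. We differentiate $\eta_\pm=L^{-1}\Phi(\ka^2L^2)$, where $L=b_\pm+\sigma$, using $\di\sigma/\di\l=\Odr(|k|^{-1})$. To $\wt\eta_\pm-\eta_\pm$ we apply Cauchy's estimate on a disc of radius $c\min\{b_\pm^{-2},|k|^2\}$, on which the corresponding relation in (\ref{eta}) still holds. In view of (\ref{Mj}), the result is
\[
-\wt\eta_\pm'=D_\pm\big(1+\Odr(b^{-1})\big)+\Odr(M_jb^{-2}),\qquad D_\pm:=b_\pm\Phi'(\ka^2b_\pm^2).
\]
At $y_\pm=\wt\eta_\pm$ we have $X\lesssim\sqrt{c_0}+b^{-1}$, so (\ref{taylor}) gives
\[
\mathcal F'=m_j+D_++D_-+\Odr\big((\sqrt{c_0}+b^{-1})(M_j+|D_+|+|D_-|)\big).
\]
The numbers $m_j$ and $D_\pm$ lie in the sector (\ref{sector}), and $|D_\pm|\gtrsim1$. Therefore $\RE(\E^{\iu\theta}\mathcal F')>0$ for a fixed $\theta$. Integration along segments shows that $\mathcal F$ is injective on our convex set. It has at most one zero there, and that zero is simple.

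\emph{Existence.} By (\ref{sinh}) and (\ref{X0}) we have $X\lesssim X_0+b^{-1}\lesssim|F_j|+b^{-1}$. As $X$ is small in $\Omega_j$, relations (\ref{taylor}) and (\ref{eta}) give
\begin{equation}\label{rouche}
|\mathcal F-F_j|\leqslant\tfrac12|F_j|+Cb^{-2}\qquad\text{in }\Omega_j .
\end{equation}
On the circular part of $\p\Omega_j$ we have $|F_j|\gtrsim c_0$. We claim that $|F_j(\l)|\gtrsim|F_j(\hat\l)|$ on the line $\RE\l=\hat\l$.

Let $\tau_1\leqslant\tau_2\leqslant\dots$ be the points $1+\pi^2r^2/L_\pm^2$, $r\geqslant1$. For large $b$ we have $\tau_1-\hat\l\asymp B^{-2}$. By (\ref{Phi}),
\begin{equation}\label{dd}
F_j(\l)-F_j(E)=(\l-E)\Big(m_j+\sum_i\frac{g_i}{(\tau_i-\l)(\tau_i-E)}\Big),\qquad g_i>0 .
\end{equation}
Taking $E=\hat\l$, we get $\RE F_j(\l)\leqslant F_j(\hat\l)$ on the line. This proves the claim if $F_j(\hat\l)\leqslant0$.

Now take $E=E_j$ and $\RE\l<\tau_1$. The terms in the bracket lie in one quadrant, and $|\tau_i-\l|\leqslant\tau_i-E_j+|\l-E_j|$. Hence
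\begin{equation}\label{G}
\sqrt2\,|F_j(\l)|\geqslant G(|\l-E_j|),\qquad G(t):=-F_j(E_j-t).
\end{equation}
The function $G$ is increasing and concave, with $G(0)=0$. In particular, $E_j$ is the only zero of $F_j$ in $\RE\l<\tau_1$. By (\ref{sector}), $F_j'(E)\asymp m_j+(\tau_1-E)^{-1/2}$ for $E\leqslant\hat\l$. If $F_j(\hat\l)>0$, integration on the two sides of $E_j$ gives $G(\hat\l-E_j)\asymp F_j(\hat\l)$, and the claim follows from (\ref{G}). In this case $X_0(E_j)\lesssim b^{-1}$, so $E_j$ lies inside $\Omega_j$. If $F_j(\hat\l)<0$, it lies outside. When $|F_j(\hat\l)|\geqslant C_0b^{-2}$ with $C_0$ large, Rouch\'e's theorem and (\ref{rouche}) complete the proof.
\end{proof}

Part (ii) follows from the next two lemmata.

\begin{lemma}
For large $b_0$, every resonance $\L$ with $|\L|\leqslant\frac{11}{10}$ and $\RE\L\leqslant1$ lies in one of $\Omega_1,\dots,\Omega_n$.
\end{lemma}

\begin{proof}
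The resonance solution has data $\xi=s_+e(\wt\eta_+)$ and $\wt T\xi=s_-e(\wt\eta_-)$, where $\wt\eta_\pm=\ka+\Odr(b^{-1})$. Choose $p=\pm1$ with $|s_++ps_-|\geqslant\max|s_\pm|$, and a unit vector $\xi'$ with $T\xi'=p\xi'$. Then (\ref{TT}) gives $\det(e(\ka),\xi')=\Odr(b^{-1})$. So Lemma~\ref{window} applies at $\L$, and the function $g:=\zeta-\ka$ satisfies $g(\L)=\Odr(b^{-1})$.

By (\ref{herg}) we have $2\IM g=\IM\l\,(\|Z_\l^\circ\|^2+1/\RE\ka)$. Hence $M|\IM\L|\lesssim b^{-1}$, and therefore $g(\RE\L)=\Odr(b^{-1/2})$. At real points $\l<1$ with $|\l-\L|\leqslant c/M$ and $|g(\l)|\leqslant c_1$, relation (\ref{herg}) and Lemma~\ref{window} give $g'\gtrsim M$. Move from $\RE\L$ along the real axis so that $|g|$ decreases. Within a distance $\Odr(b^{-1/2}/M)$ we reach either a zero of $g$ below $1$, or the point $1$ with $-Cb^{-1/2}\leqslant\zeta(1)\leqslant0$.

In the first case the zero is an eigenvalue $\l_j$ with $M_j\asymp M$, and so $\L\in\Omega_j$. In the second case we use (\ref{taylor}) at $\l_*=1$, together with (\ref{eta}). The equation $\mathcal F(\L)=0$ becomes
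\[
m(1-\L)-2\zeta(1)+\sum_\pm b_\pm^{-1}\Phi(\ka^2b_\pm^2)=\Odr(X^2+b^{-2}),\qquad b^{-1}\lesssim X\lesssim b^{-1/4}.
\]
All terms on the left lie in the first quadrant, and the sum of their moduli is $\asymp X$. This is impossible for large $b$.
\end{proof}

\begin{lemma}
For large $b_0$ there is no resonance with $|\l|\geqslant\frac{11}{10}$ and $\RE\l\leqslant1$.
\end{lemma}

\begin{proof}
Self-adjointness excludes $\IM\l>0$, so let $\IM k<0$. In our region $|k|\asymp|\ka|\asymp\RE\ka\gtrsim1$, and the distance from $\l$ to $[0,\infty)$ is bounded below. We write $\mathcal C$ for quantities bounded by $C\E^{C|\ka|}$. Subtract from the resonance solution $u$ its two outgoing waves, cut off near $\pm\ell_\pm$. The resolvent bound for the self-adjoint Laplacian then gives
\[
\|u\|_{W_2^1(\Pi(-\ell_-,\ell_+))}\leqslant\mathcal C\,(|c_+|+|c_-|).
\]
Similarly, adding a square integrable correction to a cut-off wave, we construct a slow junction solution $Y$ which decays at $-\infty$, has $w_N=\E^{\iu kx_1}+\rho\,\E^{-\iu kx_1}$, and satisfies $N_0(Y)\leqslant\mathcal C$. For this solution $\mathcal P(-\ka)=0$. So (\ref{match}) and (\ref{QQ}) give
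\[
\rho=-\frac{\ka-\iu k}{\ka+\iu k}\,\frac{Q(\iu k)}{Q(-\iu k)},\qquad|\rho|^{-1}\leqslant\mathcal C .
\]
Shift $Y$ to $\ell_+$. For $x_1>\ell_+$ we have $[u,Y]=-2\iu k\rho c_+$. On the barrier, all modes of $Y$ decay to the left at a rate at least $\RE\ka$. Averaging $[u,Y]$ over $a<x_1<a+1$, we obtain $|c_+|\leqslant\mathcal C\,\E^{-b\RE\ka}(|c_+|+|c_-|)$. The same holds for $c_-$. For large $b$ this forces $c_\pm=0$, and then $u=0$.
\end{proof}

\section{The resonance asymptotics}

Let $\L=\L_j\in\Omega_j$ be a resonance. Functions of $\l$ without a subscript are now evaluated at $\L$. By (\ref{rouche}), $F_j(\L)=\Odr(b^{-2})$. Thus (\ref{X0}) and (\ref{Mj}) give
\begin{equation}\label{apriori}
X_0\lesssim b^{-1},\qquad|k-k_j|\lesssim k_jX_0 .
\end{equation}

We first isolate the contribution of the higher modes. Normalize the resonance solution $u$ so that its first mode $w$ equals $1$ at $a$; then $w(-a)=p+\Odr(b^{-1})$. Let $Z$ be the slow window solution with data $e(\eta_+)$ at $a$. With $\Theta=\Theta(\L,\eta_+,\eta_-)$ we can write
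\[
Te(\eta_+)=\theta\,e(\eta_-)-(0,p\Theta),\qquad\theta=p+\Odr(b^{-1}).
\]
Put
\[
V_+:=\frac{U_k(x_1-\ell_+,x_2)}{A\varphi(b_+)},\qquad V_-:=\theta\,\frac{U_k(-x_1-\ell_-,x_2)}{A\varphi(b_-)} .
\]
Since $u$ and $V_\pm$ are outgoing, $[u,V_\pm]=0$ on the respective barrier. Hence $[u,Z-V_+]$ on the right barrier equals $[u,Z-V_-]$ on the left one. The first mode of $Z-V_+$ vanishes, and that of $Z-V_-$ has the reflected data $(0,-p\Theta)$. So (\ref{wr}) gives the exact identity
\begin{equation}\label{exact}
\begin{gathered}
-p\,w(-a)\,\Theta=R_++R_-,\\
R_\pm:=2\sum_{r\geqslant2}\mu_r\E^{-\mu_rb_\pm}\big(\alpha_r(u)\beta_r(V_\pm)+\beta_r(u)\alpha_r(Z)\big).
\end{gathered}
\end{equation}
On each barrier, $\alpha_r$ refers here to the inner end and $\beta_r$ to the outer one. By (\ref{ab}), Lemma~\ref{barrier} and (\ref{apriori}),
\[
|R_\pm|\lesssim\E^{-b_\pm\RE\nu}/S(b_\pm)\lesssim\E^{-(\ka_j+\nu_j)b}.
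\]
Put $\epsilon:=(\ka_j+b^{-1})\E^{-2\ka_jb}$. Since $\nu_j-\ka_j\geqslant\frac12(\sqrt{15}-\sqrt3)>1$, we have $\Theta=\Odr(\E^{-b}\epsilon)$. Also $\eta_\pm-\ka=\Odr(\epsilon)$ by (\ref{sinh}) and (\ref{apriori}). Now (\ref{taylor}) and (\ref{X0}) imply $X_0\lesssim\epsilon$ and
\begin{equation}\label{master}
F_j^\infty(\L)=\sum_\pm\frac{2\ka}{\E^{2\ka(b_\pm+\sigma)}-1}+\Theta+\Odr(\epsilon^2).
\end{equation}

\begin{proof}[Proof of (\ref{unif}) and (\ref{pos})]
Let $\ka_jb$ be large. Then $F_j(\hat\l)\geqslant F_j(1)\geqslant\ka_j$, so $\L_j$ exists. We have $\ka-\ka_j=\Odr(\epsilon)$ and $\sigma-\sigma_j=\Odr(\epsilon)$, and $b\epsilon$ is small. The left side of (\ref{master}) is $(\L-\l_j)(m_j+2/(\ka+\ka_j))$. Therefore
\[
(m_j+\ka_j^{-1})(\L-\l_j)=2\ka_j\sum_\pm\E^{-2\ka_j(b_\pm+\sigma_j)}\,\big(1+\Odr(b\epsilon+\E^{-b})\big).
\]
This is (\ref{unif}), because $\E^{-2\iu\vartheta}=(k-\iu\ka)/(k+\iu\ka)$. The number $E_j$ satisfies (\ref{master}) without the last two terms and with $\delta_j$ in place of $\sigma$, so the same calculation applies to it. Dividing the two results, we get (\ref{pos}) for $\ka_jb\geqslant\ln b$.

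Let now $\ka_jb\leqslant\ln b$. By (\ref{master}) and (\ref{eta}),
\[
|F_j(\L)|\lesssim(\ka_j+b^{-1})\epsilon\lesssim\epsilon\,b^{-1}\ln b,
\]
whereas $G(E_j-\l_j)=-F_j(\l_j)\asymp\epsilon$. From (\ref{G}) and the concavity of $G$ we infer that $|\L-E_j|\lesssim(E_j-\l_j)\,b^{-1}\ln b$. As $\E^{-2\iu\vartheta_j}=1+\Odr(\ka_j)$, formula (\ref{pos}) follows again.
\end{proof}

\begin{proof}[Proof of (\ref{wid})]
The width can be much smaller than the error in (\ref{pos}), so it needs a separate argument. The function $\wt\Theta$ is real at real points. Integrate its gradient (\ref{taylor}) from $(\RE\L,\RE\wt\eta_+,\RE\wt\eta_-)$ to $(\L,\wt\eta_+,\wt\eta_-)$ and take the imaginary part. This gives
\begin{equation}\label{im}
m_j\IM\L-\sum_\pm\IM\wt\eta_\pm=\Odr(b^{-1})\Big(M_j|\IM\L|+\sum_\pm|\IM\wt\eta_\pm|\Big).
\end{equation}
The matrix $\wt J(\L)$ differs by $\Odr(|\IM\L|)$ from the real matrix $\wt J(\RE\L)$, whose determinant is $1+\Odr(\E^{-cb})$. Applying it to $(1,\iu k)$ determines $\IM(\overline{w_\pm}w_\pm')(0)$. The equation $w_\pm''=(1-\L)w_\pm$ then yields
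\begin{equation}\label{im2}
|w_\pm(b_\pm)|^2\IM\wt\eta_\pm=-\RE k\,\big(1+\Odr(\E^{-cb})\big)-\IM\L\,\Big(\int_0^{b_\pm}|w_\pm|^2\di t+\Odr(1)\Big).
\end{equation}

Put $y(t):=|\ka^{-1}\sinh\ka t|$, so that $y(t)\gtrsim t$ on $[0,L_\pm]$. The number $\ka(\sigma-\delta_j)$ is $\Odr(|\ka|)$. Its real part is also $\Odr(b^{-1})$, by (\ref{apriori}) and because its value at $\l_j$ is $\iu\vartheta_j$. We use the identity $|\sinh z|^2=\sinh^2\RE z+\sin^2\IM z$, relation (\ref{wphi}), and $|A|=\frac{\sqrt3}2+\Odr(b^{-1})$. They give
\[
|w_\pm(t)|=\tfrac{\sqrt3}2\,y(t+\delta_j)\big(1+\Odr(b^{-1})\big)+\Odr(1).
\]
Thus $|w_\pm(b_\pm)|^2$ and the last bracket in (\ref{im2}) equal $\frac34y(L_\pm)^2$ and $\frac34\int_0^{L_\pm}y^2\di t$, with relative errors $\Odr(b^{-1})$. Consequently,
\[
-\IM\wt\eta_\pm=\tfrac43k_jP_\pm\big(1+\Odr(b^{-1})\big)+I_\pm\IM\L\,\big(1+\Odr(b^{-1})\big).
\]
Since $I_\pm\asymp\varrho(b_\pm)^{-1}\gtrsim1$, substitution into (\ref{im}) gives (\ref{wid}). This completes the proof of Theorem~\ref{th1}.
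\end{proof}

For the exact order of the remainder we need one more fact. Its proof adapts a sign argument from the spectral theory of Toeplitz matrices, cf.~\cite{T}.

\begin{lemma}\label{second}
For $j\leqslant n$, the second mode of $\psi_j$ in $x_1>a$ does not vanish.
\end{lemma}

\begin{proof}
Let $\l=\l_j$ and $f:=\psi_j(\cdot,0)$. This function is supported in $[-a,a]$, and it is nonzero because $\l_j<1$. Green's formula with $\E^{\nu x_1}\sin2x_2$ shows that the coefficient of the second mode is a nonzero multiple of $\widehat f(-\nu)$. Suppose that it vanishes. By parity $\widehat f(\pm\nu)=0$, so the equation $f_0''-\nu^2f_0=f$ has a solution supported in $[-a,a]$. Then $f_0''+k^2f_0=f+(\nu^2+k^2)f_0$ is the trace of an element of $\mathcal V$. Testing the eigenvalue equation with this element gives
\[
\int_{\mathbb R}h(\iu\xi)\,\frac{\xi^2-k^2}{\xi^2+\nu^2}\,|\widehat f(\iu\xi)|^2\di\xi=0 .
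\]
But $h(\iu\xi)$ has the sign of $\xi^2-k^2$. Hence $f=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of (\ref{sharp})]
Here the constants may depend on $a$. By Lemma~\ref{slow}(ii), the functions $u$, $Z$ and $u_\pm(\pm(x_1+\ell_\pm),x_2)$ satisfy $N_t\lesssim\E^{\g|t|}$. As $b\to\infty$, their weak local limit points are therefore slow solutions of the window or junction problem at $\l_j$, and they are identified by their data. Thus $u$ and $Z$ tend to the multiple $\psi$ of $\psi_j$ with data $e(\ka_j)$, and the shifted $u_\pm$ tend to $U_{k_j}$. The coefficients of individual modes converge as well.

On the right barrier $u=u_+/w_+(b_+)$, on the left one $u=w(-a)u_-/w_-(b_-)$, and $w_\pm(b_\pm)\sim A\varphi(b_\pm)$. The terms with $r\geqslant3$ in (\ref{exact}) are exponentially smaller than the bound for $r=2$. Hence
\[
R_\pm=\big(4\nu_j\,\alpha_2(\psi)\beta_2(U_{k_j})+o(1)\big)\frac{\E^{-\nu b_\pm}}{A\varphi(b_\pm)} .
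\]
Here $\alpha_2(\psi)\ne0$ by Lemma~\ref{second}, and $\beta_2(U_{k_j})\ne0$ by Lemma~\ref{WH}. Since $\L-\l_j=\Odr(\E^{-2\ka_jb})$, it follows that
\[
\frac{\Theta}{m_j+\ka_j^{-1}}=d_j\sum_\pm\E^{-(\ka_j+\nu_j)\ell_\pm}+o(\E^{-(\ka_j+\nu_j)b}),\qquad d_j\ne0 .
\]
Equation (\ref{master}) now takes the form
\[
\L-\l_j=\sum_\pm\Delta_\pm\E^{2(\ka_j-\ka)b_\pm}+\frac{\Theta}{m_j+\ka_j^{-1}}+\Odr(\E^{-4\ka_jb}).
\]
By (\ref{unif}), $2(\ka_j-\ka)=\ka_j^{-1}(\Delta_++\Delta_-)(1+\Odr(\E^{-cb}))$. We expand the exponentials to first order and replace the factors $b_\pm$ by $\ell_\pm$, at the cost of another $\Odr(\E^{-4\ka_jb})$. This gives (\ref{sharp}) and completes the proof of Theorem~\ref{th2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
Only (\ref{low}) and its converse remain. Since $\IM\l=2\RE k\IM k$, the bound is trivial if $|\IM k|\geqslant(1+a)^{-1}$. So assume the contrary. Let $b_+=b$ for definiteness, and normalize the resonance solution by $N_a(u)=1$.

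For $\RE\l\leqslant1$ we have $\RE\ka\asymp|\ka|$ and $S(t)\asymp\E^{t\RE\ka}/\varrho(t)$ for all $t\geqslant0$. Lemma~\ref{barrier} gives $|c_+|\asymp1/S(b)$. In the window $N_t(u)\lesssim|k|^{-1}$, by Lemma~\ref{slow}(iii) if $2a\geqslant R$ and by Lemma~\ref{slow}(ii) otherwise. On the barriers Lemma~\ref{barrier} then gives
\[
N_{\pm(\ell_\pm-t)}(u)\lesssim|k|^{-1}S(t)/S(b_\pm)\lesssim|k|^{-1}\E^{-(b_\pm-t)\RE\ka}.
\]
Beyond the barriers $u^\bullet$ is controlled by (\ref{ab}). Altogether $\|u^\bullet\|^2\lesssim|k|^{-2}(a+\varrho(B)^{-1})$, and (\ref{flux}) yields (\ref{low}).

For $b\geqslant b_0$ the resonance is one of the $\L_j$. By (\ref{wid}), (\ref{Mj}) and (\ref{apriori}),
\[
-\IM\l\asymp\frac{S(b)^{-2}\RE k}{(1+a)|k|^{-2}+\varrho(B)^{-1}} .
\]
This is comparable with the right side of (\ref{low}), because $|k|\gtrsim1$ or $\varrho(B)\gtrsim1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr}]
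Let $B\to0$. Points have zero capacity in the plane. So there are cut-off functions $\chi$, supported near $(\pm a,0)$ and equal to one on the barriers, with $\|\chi\|_{W_2^1(\Pi)}\to0$. By Lemma~\ref{weight},
\[
u_\pm-(1-\chi)\E^{\iu k(\pm x_1-\ell_\pm)}\sqrt{2/\pi}\cos(x_2/2)\to0
\]
locally in $W_2^1$, uniformly in $\l$. Hence $W\to2\iu k\E^{-2\iu ka}$ uniformly, which proves the first claim.

Let now $b_+=b_-\to\infty$ and $E\in(1,\frac65)$. The resonances are the zeros of $\det(\wt T\xi,\xi)$, where $\xi=A^{-1}(w_+(b),-w_+'(b))$. Put $s:=\sqrt{E-1}$ and $\l=1+(s+z/b)^2$, and pass to a subsequence along which $\E^{\iu sb}$ converges. By (\ref{TT}) and (\ref{wphi}), locally uniformly in $z$,
\[
\wt T\to T(E),\qquad\xi\to\big(s^{-1}\sin(z+z_0),-\cos(z+z_0)\big)
\]
with some $z_0\in\mathbb C$. The limiting determinant vanishes exactly when this vector lies on one of the two real eigendirections of $T(E)$. So it has zeros and is not identically zero. By Hurwitz's theorem there are resonances converging to $E$. Every sequence $b\to\infty$ has a subsequence of this kind, and the endpoints of the interval follow by approximation.
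\end{proof}

\end{document}
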